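\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tv}{\mathsf{T}_v}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title[Nonvanishing tautological classes]{Nonvanishing tautological classes\\ from two involutions on a ball quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bustamante's theorem that closed oriented aspherical manifolds with nontrivial center can have non-nilpotent mod $2$ tautological classes in arbitrarily high degrees, and can fail to bound. The examples are mapping tori of involutions on powers of one classical complex surface. The calculation rests on a general identity between the middle Wu class of an involution and its fixed point set. It shows that the classes $\kappa_{v_m^{2r+1}\Sq^1v_m}$ are nonzero for every $r$, rather than only for infinitely many.
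\end{abstract}
\maketitle

\section{Introduction}

A connected manifold is \emph{aspherical} when all its higher homotopy groups vanish. For closed manifolds of this kind, a nontrivial center in the fundamental group tends to force characteristic numbers to be zero. This is a theorem of Gottlieb \cite{gottlieb} for the Euler characteristic and, under further hypotheses, of Farrell \cite{farrell} for the signature and of Byun \cite{byun} for Stiefel--Whitney numbers. Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} proved rational vanishing theorems for families, and conjectured that tautological classes vanish with arbitrary coefficients. Bustamante \cite{bustamante} disproved the conjecture over $\F_2$. The purpose of this note is to give a simpler proof of his two theorems.

All cohomology has coefficients in $\F_2$. Given a closed smooth manifold $M$, write $\Diff_h(M)$ for its group of homotopically trivial diffeomorphisms, $\pi$ for the universal $M$-bundle over $B\Diff_h(M)$, and $\Tv(\pi)$ for the vertical tangent bundle. Each $\mathfrak c\in H^*(BO)$ determines the tautological class
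\[
\kappa_{\mathfrak c}=\pi_!\bigl(\mathfrak c(\Tv(\pi))\bigr)\in H^*(B\Diff_h(M)).
\]
The Wu classes $v_j\in H^j(BO)$ are defined by $\Sq(v)=w$.

\begin{theoremalpha}\label{thm:A}
Let $m\geq2$ be even. There is a closed, oriented, smooth, aspherical manifold $M$ of dimension $2m+1$ such that $\pi_1(M)$ has nontrivial center and, for every $r\geq0$, the class
\[
\kappa_{v_m^{2r+1}\Sq^1v_m}\in H^{2mr}(B\Diff_h(M);\F_2)
\]
is nonzero and not nilpotent.
\end{theoremalpha}

\begin{theoremalpha}\label{thm:B}
Let $a\geq1$ and $b\geq0$. Some closed, oriented, smooth, aspherical manifold of dimension $5a+4b$ has $\Z^a$ in the center of its fundamental group and is nonzero in unoriented bordism.
\end{theoremalpha}

Both results are due to Bustamante, except that he obtains Theorem \ref{thm:A} for infinitely many $r$ instead of all $r$. He triangulates complex conjugation on $\C P^m$ equivariantly, applies Davis--Januszkiewicz hyperbolization \cite{dj}, and forms the mapping torus. An equivariant comparison of tangent bundles transfers the problem to a Dold manifold. There he finds the Wu class by a power series computation, applies the localization formula, and shows that the resulting binomial coefficient is odd infinitely often.

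We keep two of his ideas: to use the mapping torus of an involution together with its symmetries (compare \cite{cwy}), and to test it with the classes $v_m^{2r+1}\Sq^1v_m$, which for $r=0$ appear in \cite{lmp}. The simplification comes from Lemma \ref{lem:wu}. If an involution of a $2m$-manifold has fixed point set of dimension at most $m$, then integrating against $v_m$ is the same as integrating over the $m$-dimensional fixed components. This is essentially because $\Sq^m$ kills classes of degree $m-1$. Consequently no Wu class has to be computed, and no model manifold is needed for comparison. All that is required is one closed aspherical complex surface of odd Euler characteristic with a holomorphic and an antiholomorphic involution. Hirzebruch's ball quotient \cite{hirzebruch} is such a surface, and it is our only input beyond standard algebraic topology.

Lemma \ref{lem:wu} is a version in Borel cohomology of Arnold's lemma \cite{arnold}, according to which the fixed point set is characteristic for the intersection form twisted by the involution. It was suggested by the identity $i^*v_m=e$ that Bustamante computes for Dold manifolds \cite[Lemma 4.6]{bustamante}. Wu relations in the equivariant cohomology of varieties without real points are studied in \cite{bw}. We use no result from these three papers.

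\section{Two involutions on Hirzebruch's surface}\label{sec:surface}

Label the coordinates of $\C P^5$ as $z_{ij}$ with $1\leq i<j\leq4$, and put $z_{ji}=-z_{ij}$. Let $V$ be the minimal resolution of the surface
\[
X=\{z_{ij}^5+z_{jl}^5+z_{li}^5=0\ \text{ for all distinct } i,j,l\}\subset\C P^5.
\]
Raising the coordinates to the fifth power maps $X$ onto the plane $P$ of points of the form $[x_i-x_j]_{i<j}$. Thus $X$ is the Kummer cover of exponent $5$ of $P$ branched over the complete quadrangle, that is, over the six lines $x_i=x_j$.

\begin{theorem}[Hirzebruch \cite{hirzebruch}; see also \cite{bhh}, {\cite[Section 1]{bc}}]\label{thm:hirzebruch}
The smooth connected projective surface $V$ has Euler characteristic $3\cdot5^4$, and its universal cover is the unit ball in $\C^2$.
\end{theorem}

Hirzebruch deduces the last assertion from the equality $c_1^2=3c_2$ and Yau's theorem \cite{yau}. The same theorem accounts for the asphericity of the fake projective plane used in \cite{bustamante} for Theorem \ref{thm:B}. We need only that $V$ is aspherical and that $\chi(V)$ is odd.

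The equations of $X$ are preserved by complex conjugation and by exchanging the indices $1$ and $2$. The minimal resolution is unique, so these symmetries lift to an antiholomorphic involution $\alpha$ and a holomorphic involution $\beta$ of $V$. Both preserve orientation, as the complex dimension is even. Their fixed point sets, which may be disconnected, have the following form.
\begin{itemize}
\item The involution $\alpha$ fixes a totally real closed surface $F_\alpha$. Multiplication by $\sqrt{-1}$ identifies $TF_\alpha$ with the normal bundle $\nu_\alpha$.
\item The involution $\beta$ is not the identity, since it covers a nontrivial map of $P$. It therefore fixes a smooth complex curve $F_\beta$ and finitely many isolated points. The normal bundle $\nu_\beta$ of $F_\beta$ is a complex line bundle.
\end{itemize}
Since $w_1^2=w_2$ on every closed real surface, we have
\begin{equation}\label{eq:normal}
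w_1(\nu_\alpha)^2=w_2(\nu_\alpha),\qquad w_1(\nu_\beta)=0.
\end{equation}

\section{Mapping tori of involutions}\label{sec:tori}

Let $\tau$ be a smooth involution of a closed connected manifold $W$, viewed as an action of $C_2=\{\pm1\}\subset S^1$. Its mapping torus is
\[
M=S^1\times_{C_2}W,
\]
and $S^1$ acts smoothly on $M$ through the first factor.

\begin{lemma}\label{lem:center}
The center of $\pi_1(M)$ contains $\Z$. If $W$ is oriented and aspherical and $\tau$ preserves orientation, then $M$ is oriented and aspherical.
\end{lemma}
\begin{proof}
The manifold $M$ fibers over the circle $S^1/C_2$ with fiber $W$ and monodromy $\tau$, which gives the second claim. For any based loop $\gamma$, the torus $(z,s)\mapsto z\cdot\gamma(s)$ shows that $\gamma$ commutes in $\pi_1(M)$ with the orbit of the basepoint. This orbit has infinite order, because it projects to a loop of degree $2$ in $S^1/C_2$.
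\end{proof}

\subsection{The circle action and tautological classes}
Consider the Borel construction
\[
p:S^\infty\times_{C_2}W\to\R P^\infty.
\]
Write $H^*_{C_2}(W)$ for the cohomology of its total space, and $H^*(\R P^\infty)=\F_2[t]$. We denote the $\F_2[t]$-linear map $p_!$ by $\int_W$. Explicitly,
\begin{equation}\label{eq:integral}
\int_Wx=\bigl\langle x,[S^n\times_{C_2}W]\bigr\rangle\,t^n\qquad\text{if }|x|=\dim W+n.
\end{equation}
A class $\mathfrak c\in H^*(BO)$ is regarded as an element of $H^*_{C_2}(W)$ by evaluating it on $\Tv(p)$.

As $S^1$ is connected, its action on $M$ gives a map $f:\C P^\infty\to B\Diff_h(M)$. Write $H^*(\C P^\infty)=\F_2[u]$ with $|u|=2$.

\begin{lemma}\label{lem:circle}
If $\int_W\mathfrak c=t^{2j+1}$, then $f^*\kappa_{\mathfrak c}=u^j$. In particular, no power of $\kappa_{\mathfrak c}$ is zero.
\end{lemma}
\begin{proof}
The $M$-bundle classified by $f$ is the composite
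\[
S^\infty\times_{S^1}M=S^\infty\times_{C_2}W\xrightarrow{\ p\ }\R P^\infty\xrightarrow{\ q\ }\C P^\infty.
\]
Its vertical tangent bundle is the sum of $\Tv(p)$ and a trivial line, since $q$ is a principal $S^1/C_2$-bundle. Hence $f^*\kappa_{\mathfrak c}=q_!(t^{2j+1})$. The tautological complex line pulls back under $q$ to two copies of the real one, so $q^*u=t^2$. The fibers of $q$ are projective lines, so $q_!(t)=1$. Therefore $q_!(t^{2j+1})=u^jq_!(t)=u^j$.
\end{proof}

\section{The middle Wu class of an involution}\label{sec:wu}

In this section $\dim W=2m>0$, and \emph{every component of the fixed point set $W^\tau$ has dimension at most $m$}. Let $\iota:F\to W$ be the inclusion of the union of the $m$-dimensional components, and let $\nu$ be its normal bundle. We have $H^*_{C_2}(F)=H^*(F)[t]$, and $\int_F$ evaluates each coefficient on $[F]$.

We use two standard facts; see \cite{ap} for background.
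\begin{enumerate}
\item[(i)] The Gysin map $\iota_!:H^*_{C_2}(F)\to H^{*+m}_{C_2}(W)$ satisfies $\int_Wx\,\iota_!(y)=\int_F\iota^*(x)\,y$. The class $\iota_!(y)$ restricts to zero on $W^\tau\setminus F$ and to $ey$ on $F$, where
\[
e=w_m(\nu\otimes\lambda)=\sum_{j=0}^mw_j(\nu)\,t^{m-j}
\]
and $\lambda$ is the tautological line over $\R P^\infty$.
\item[(ii)] Restriction $H^*_{C_2}(W)\to H^*_{C_2}(W^\tau)$ is injective in degrees above $2m$. Indeed, the action is free away from $W^\tau$, so $H^*_{C_2}(W,W^\tau)\cong H^*(W/C_2,W^\tau)$ vanishes in those degrees.
\end{enumerate}

\begin{lemma}\label{lem:wu}
For every $x\in H^*_{C_2}(W)$ we have $\int_Wv_m\,x=\int_F\iota^*x$.
\end{lemma}
\begin{proof}
We may take $x$ homogeneous. Both sides are $\F_2[t]$-linear with values in $\F_2[t]$. After multiplying by a power of $t$, we may therefore assume that $|x|=m+N-1$, where $N>m$ is a power of $2$.

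The closed manifold $E=S^{N-1}\times_{C_2}W$ fibers over $\R P^{N-1}$, whose total Stiefel--Whitney class is $(1+t)^N=1$. So $TE$ and $\Tv(p)|_E$ have the same Wu classes. Wu's theorem \cite[Theorem 11.14]{ms} for $E$, together with \eqref{eq:integral}, gives
\[
\int_Wv_m\,x=\int_W\Sq^mx.
\]

Since $H^*(W^\tau)$ vanishes above degree $m$, we can write
\[
x|_{W^\tau}=t^Ny+t^{N-1}z,\qquad y\in H^{m-1}_{C_2}(W^\tau),\quad z\in H^m(W^\tau)=H^m(F).
\]
We apply $\Sq^m$ to each term. As $\Sq(t^N)=t^N+t^{2N}$ and $|y|<m<N$, we get
\[
\Sq^m(t^Ny)=t^N\Sq^my=0.
\]
As $z$ has top degree, $\Sq z=z$ and $ez=t^mz$. Also $\Sq(t^{N-1})=t^{N-1}(1+t+\dots+t^{N-1})$, so
\[
\Sq^m(t^{N-1}z)=t^{N-1+m}z=e\,t^{N-1}z.
\]
By (i), the classes $\Sq^mx$ and $\iota_!(t^{N-1}z)$ thus agree on $W^\tau$. They have degree $2m+N-1>2m$, so they are equal by (ii). Hence
\[
\int_W\Sq^mx=\int_Ft^{N-1}z=\int_F\iota^*x.\qedhere
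\]
\end{proof}

\begin{corollary}\label{cor:formula}
We have $\langle w_m(\nu),[F]\rangle\equiv\chi(W)\pmod 2$. If $m$ is even, then for every $r\geq0$
\begin{equation}\label{eq:formula}
\int_Wv_m^{2r+1}\Sq^1v_m=\bigl\langle w_1(\nu)\,w(\nu)^{2r+1},[F]\bigr\rangle\,t^{2mr+1}.
\end{equation}
\end{corollary}
\begin{proof}
For $y\in H^*(F)$, fact (i) and Lemma \ref{lem:wu} give
\[
\int_F\iota^*(v_m)\,y=\int_Wv_m\,\iota_!(y)=\int_Fey.
\]
Poincar\'e duality on $F$, applied to the coefficient of each power of $t$, shows that $\iota^*v_m=e$. Since $w_{2m}(W)=v_m(W)^2$, Lemma \ref{lem:wu} now yields
\[
\chi(W)\equiv\int_Wv_m^2=\int_Fe=\langle w_m(\nu),[F]\rangle.
\]
For even $m$ we have $\Sq^1e=w_1(\nu\otimes\lambda)\,e=w_1(\nu)\,e$, and the same lemma yields
\[
\int_Wv_m^{2r+1}\Sq^1v_m=\int_Fe^{2r}\Sq^1e=\int_Fw_1(\nu)\,e^{2r+1}.
\]
This class has degree $2mr+1$. Its coefficient is found by setting $t=1$, which turns $e$ into $w(\nu)$.
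\end{proof}

The first assertion is a form of the theorem of Conner and Floyd \cite{cf} that an involution of a closed $2m$-manifold of odd Euler characteristic has a fixed component of dimension at least $m$.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:A}}
Both $(V,\alpha)$ and $(V,\beta)$ satisfy the hypothesis of Section \ref{sec:wu}, and $\chi(V)$ is odd. The first part of Corollary \ref{cor:formula} and \eqref{eq:normal} therefore give
\begin{equation}\label{eq:odd}
\langle w_1(\nu_\alpha)^2,[F_\alpha]\rangle=1,\qquad\langle w_2(\nu_\beta),[F_\beta]\rangle=1.
\end{equation}
Write $m=2k$, and let $M$ be the mapping torus of
\[
\tau=\alpha\times\beta\times\dots\times\beta\quad\text{acting on}\quad W=V^k.
\]
By Theorem \ref{thm:hirzebruch} and Lemma \ref{lem:center}, this closed smooth $(2m+1)$-manifold is oriented and aspherical, and the center of $\pi_1(M)$ contains $\Z$.

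The components of $W^\tau$ have dimension at most $m$, and those of dimension $m$ make up $F=F_\alpha\times F_\beta^{k-1}$. The normal bundle $\nu$ is the product of the normal bundles of the factors. Since $w_1(\nu_\beta)=0$, the class $w_1(\nu)$ is the pullback of $w_1(\nu_\alpha)$. Hence
\begin{align*}
\bigl\langle w_1(\nu)w(\nu)^{2r+1},[F]\bigr\rangle
&=\bigl\langle w_1(\nu_\alpha)w(\nu_\alpha)^{2r+1},[F_\alpha]\bigr\rangle\,
\bigl\langle(1+w_2(\nu_\beta))^{2r+1},[F_\beta]\bigr\rangle^{k-1}\\
&=(2r+1)^k\,\bigl\langle w_1(\nu_\alpha)^2,[F_\alpha]\bigr\rangle\,
\bigl\langle w_2(\nu_\beta),[F_\beta]\bigr\rangle^{k-1},
\end{align*}
which is $1$ by \eqref{eq:odd}. Formula \eqref{eq:formula} and Lemma \ref{lem:circle} now show that
\[
f^*\kappa_{v_m^{2r+1}\Sq^1v_m}=u^{mr}\in\F_2[u]
\]
for every $r\geq0$. So the class is nonzero and not nilpotent.\qed

\subsection{Proof of Theorem \ref{thm:B}}
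Let $M$ be the manifold just constructed for $m=2$. The case $r=0$ of Theorem \ref{thm:A} says that the Stiefel--Whitney number $\langle v_2\Sq^1v_2,[M]\rangle$ is $1$, so $M$ does not bound. Neither does $V$, whose Euler characteristic is odd. The unoriented bordism ring is a polynomial ring over $\F_2$ \cite{thom}, so $M^a\times V^b$ does not bound. This product is closed, oriented and aspherical of dimension $5a+4b$. Each factor $M$ contributes a factor $\Z$ to a central subgroup of its fundamental group.\qed

\begin{remark}
Section \ref{sec:wu} does not depend on how the aspherical manifolds are produced, and it also replaces the main calculation of \cite{bustamante}. For conjugation on $\C P^m$ with $m$ even, we have $F=\R P^m$ and $w(\nu)=(1+h)^{m+1}$, where $h$ generates $H^1(\R P^m)$. The number in \eqref{eq:formula} is then the coefficient of $h^m$ in $h(1+h)^{(m+1)(2r+1)}$. This is the binomial coefficient $\binom{(m+1)(2r+1)}{m-1}$ of \cite[Lemma 4.7]{bustamante}. It can be even, for instance when $r=0$ and $4\mid m$. Using two different involutions on the factors of $V^k$ is what removes the restriction on $r$.
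\end{remark}

\end{document}
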